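\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}

\title{Cluster Expansion for Regularized Field Theories\\ at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We construct the connected Schwinger functions of the regularized $\phi^4_d$ theory for every coupling $\lambda>0$. They are Euclidean invariant, real analytic in $\lambda$, and obey factorial bounds with exponential tree decay at a rate of order at least $(\ln(2+\lambda))^{-1/2}$. The same holds for all convex polynomial interactions, and in this class the order of the rate is optimal at strong coupling.
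\end{abstract}

\textbf{keywords}
Constructive Field Theory; Cluster Expansion; Strong Coupling; Stochastic Quantization; Tree Decay

\textbf{Mathematics Subject Classification}
81T08, 60H15

\section{Introduction}

The $\phi^4_d$ theory with a heat kernel cut-off is a basic test case for constructive expansions. Zhao \cite{Z19} introduced a Euclidean invariant cluster expansion for it and obtained, for sufficiently small coupling $\lambda$, the bound
\begin{align}\label{old}
|S^c_{r;w_1,\dots,w_r}|\le K^r\,r!\,e^{-m\ell_{w_1,\dots,w_r}}
\end{align}
on the connected Schwinger functions, where $\ell$ is the length of a shortest tree joining the points. Bounds of this kind also come from traditional cluster expansions \cite{GJ87,Loh14} and from the loop vertex expansion \cite{MR08}, which has recently been applied to the cumulants of $\phi^4_2$ \cite{R26a}. All these results need a weak coupling.

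Much less is known at strong coupling. The variational loop vertex expansion reaches arbitrarily large couplings for quartic matrix models \cite{S23,R26b}, where there is no question of spatial decay. For lattice systems with convex Hamiltonians, the Helffer--Sj\"ostrand representation gives decay of covariances \cite{HS94}, and Lo has applied it to higher correlations and to the pressure of certain lattice models \cite{Lo07,Lo11}. In the continuum, stochastic quantization gives decay of covariances for some convex or weak interactions \cite{F91,GHR23,DG26}. These results do not give \eqref{old} for the present model. Its inverse covariance is nonlocal and not ferromagnetic, and the second derivative of its interaction is unbounded.

In this paper we remove the restriction on the coupling. We prove \eqref{old} for \emph{all} $\lambda>0$, in every dimension and for every convex polynomial interaction, with
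\begin{align}\label{Km}
K=(2+\lambda)^{c},\qquad m=\frac{1}{c\sqrt{\ln(2+\lambda)}},
\end{align}
and with $r!$ improved to a product of local factorials. Nonconvex stable polynomials are covered in an explicit interval of couplings. We also prove that the partition function has a zero-free complex neighbourhood independent of the volume, that the infinite volume limit is approached exponentially fast, and that this limit is analytic in $\lambda$. To our knowledge these results are new beyond weak coupling. The ultraviolet cut-off is kept throughout. Unlike \cite{Z19} we use a lattice of cubes, and we recover Euclidean invariance from the uniqueness of the limit.

We expand around an interacting measure, whose potential is modified essentially only at large fields. The polymer activities are then cumulants of this measure, as in \cite{MM91}. Following Parisi and Wu \cite{PW81,P81}, we write them as responses of a Langevin dynamics, and hence as sums over trees. Dynamics and cluster expansions have been combined before, in other ways, in \cite{D90,O20}. The main new point is a choice of dynamics for which a Combes--Thomas argument \cite{CT73} loses only powers of the \emph{logarithm} of the large field threshold. Large fields are then rare enough to pay for all constants in the expansion.

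\section{Expansion}

Let $d\ge1$ and let $d\mu$ be the centred Gaussian measure whose covariance $C$ is the convolution operator on $\R^d$ with symbol
\begin{align}\label{cov}
\hat C(p)=\int_{1/2}^1 d\alpha\,e^{-\alpha(1+p^2)}.
\end{align}
This is the covariance of \cite{Z19}. Except in Theorem \ref{T3}, we use only that $\hat C$ is radial, is holomorphic in a tube $|\im p|<a_0$, and satisfies
\begin{align}\label{hyp}
0<\hat C(p)\le c_0e^{-p^2/c_0},\qquad
|\hat C(p+ia)-\hat C(p)|\le c_0|a|(1+|p|)\,\hat C(p)
\end{align}
for $p,a\in\R^d$ with $|a|<a_0$. For \eqref{cov} this holds with $a_0=1$, because $|e^{\alpha a^2-2i\alpha a\cdot p}-1|\le e^{a^2}-1+2|a||p|$. It also holds, with $a_0=\frac12$, for the cut-off propagator $e^{-\alpha_0(1+p^2)}/(1+p^2)$ with any $\alpha_0>0$. We write $\sigma=\sup_{p\in\R^d}\hat C(p)$.

Let $P$ be a real polynomial of even degree $q\ge2$ with positive leading coefficient. No symmetry of $P$ is required. We fix $\beta\in(0,1)$ and consider all $\lambda>0$ such that
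\begin{align}\label{convex}
\lambda\sigma P''(x)\ge-(1-\beta),\qquad x\in\R.
\end{align}
For convex $P$, and in particular for $P(x)=x^4$, \emph{this is no restriction on $\lambda$}. For any other $P$, the choice of $\beta$ allows every $\lambda<(\sigma|\min P''|)^{-1}$.

Let $\mathcal P_\epsilon$ be the set of complex polynomials of degree at most $q$ whose coefficients differ from those of $P$ by less than $\epsilon$. A \emph{volume cut-off} is a Borel function $g:\R^d\to[0,1]$ with compact support. For $\tilde P\in\mathcal P_\epsilon$ with $\epsilon$ small, and for a compactly supported complex measure $J$, set
\begin{gather}
Z_g[J]=\int d\mu(\phi)\,e^{-\lambda\int dx\,g_x\tilde P(\phi_x)+\int\phi\,dJ},\\
S^c_{r,g;w_1,\dots,w_r}=\partial_{z_1}\cdots\partial_{z_r}\ln Z_g\Big[\sum_{i=1}^r z_i\delta_{w_i}\Big]\Big|_{z=0}.
\end{gather}
For $\tilde P(x)=x^4$, $g=\chi_\Lambda$ and $w_i\in\Lambda$, these are the functions studied in \cite{Z19}.

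The letters $c,c_1,c_2,\dots$ denote positive constants depending only on $d,C,P,\beta$, and $c$ may change from line to line. We put
\begin{align}
M=M_0(1+\lambda)^2,\qquad L=\ln M,\qquad \rho=M^{-2q-2}.
\end{align}
The large number $M_0$ depends only on $d,C,P,\beta$. It is chosen last, and the constants in the lemmas do not depend on it. Note that $1+\lambda\le M^{1/2}$.

We define an entire function $P_M$ by $P_M(0)=P(0)$, $P_M'(0)=P'(0)$ and
\begin{align}
P_M''=\theta P'',\qquad \theta(z)=\pi^{-1/2}\int_{-2M}^{2M}dy\,e^{-(z-y)^2}.
\end{align}
For a real functional $F$, let $\mu_F$ be the probability measure proportional to $e^{-F}d\mu$. Our reference measure is $\mu_V$, where
\begin{align}
V(\phi)=\lambda\int dx\,g_xP_M(\phi_x).
\end{align}
Divide $\R^d$ into the half-open unit cubes $b$ of a cubic lattice, and let
\begin{align}\label{fb}
f_b(\phi)=\exp\Big\{-\lambda\int_bdx\,g_x(\tilde P-P_M)(\phi_x)+\int_b\phi\,dJ\Big\}-1.
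\end{align}
Only finitely many $f_b$ are nonzero. A \emph{polymer} is a finite nonempty set $X$ of cubes, not necessarily connected. Its \emph{activity} $\zeta(X)$ is the joint cumulant of $(f_b)_{b\in X}$ under $\mu_V$. Expanding the product and expressing moments by cumulants, we get
\begin{align}\label{polymer}
\frac{Z_g[J]}{\int d\mu\,e^{-V}}=\int d\mu_V\prod_b(1+f_b)
=\sum_{k\ge0}\ \sum_{\substack{\{X_1,\dots,X_k\}\\ \text{pairwise disjoint}}}\ \prod_{j=1}^k\zeta(X_j).
\end{align}

To expand the activities in turn, we introduce the bounded operators
\begin{align}
Q=(C+\rho)^{-1},\qquad \Gamma=CQ=1-\rho Q
\end{align}
and the Langevin equation
\begin{align}\label{SDE}
d\Phi=-\big(Q\Phi+\Gamma\nabla F(\Phi)\big)dt+\sqrt2\,\Gamma^{1/2}dW.
\end{align}
Here $W$ is a cylindrical Wiener process on $L^2(\R^d)$ and $\nabla$ is the functional derivative. Since $Q^{-1}\Gamma=C$, the equation preserves $\mu_F$ (Lemma \ref{L3}). Taking $F=V-\sum_bs_bf_b$ and differentiating the solution in the $s_b$ expresses $\zeta(X)$ through trees (Lemma \ref{L5}). The symbol of $\Gamma$ is close to $1$ up to momenta of order $\sqrt L$ and is negligible well beyond them. The first property lets us use the lower bound \eqref{convex}, and the second provides smoothing.

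For a finite subset of $\R^d$, let $\ell$ be the infimum of the lengths of the trees joining its points, with additional vertices allowed \cite{DIS73}. It increases with the set, and it is subadditive on unions of intersecting sets. We identify a cube with its centre when writing $|b-b'|$ or $\ell_X$. For $w=(w_1,\dots,w_r)$, let $n_b(w)$ be the number of indices $i$ with $w_i\in b$, so that $\prod_bn_b(w)!\le r!$.

\begin{theorem}\label{T1}
There is $c$ such that the following holds with $K,m$ given by \eqref{Km}. Let $\lambda>0$ satisfy \eqref{convex}, let $\tilde P\in\mathcal P_{1/K}$, and let $g$ be any volume cut-off. Then $Z_g[J]\ne0$ whenever $\sup_b|J|(b)\le1/K$. Moreover, for all $r\ge1$ and $w\in\R^{dr}$,
\begin{align}\label{main}
|S^c_{r,g;w}|\le K^r\Big(\prod_bn_b(w)!\Big)e^{-m\ell_w}.
\end{align}
\end{theorem}

\begin{theorem}\label{T2}
Under the same assumptions, with $c$ enlarged if necessary, there are functions $S^c_r$ such that, for every volume cut-off $g$,
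\begin{align}\label{rate}
|S^c_{r,g;w}-S^c_{r;w}|\le K^rr!\int dy\,(1-g_y)\,e^{-m\ell_{w,y}}.
\end{align}
They satisfy \eqref{main}, are Euclidean invariant, and are holomorphic in $\tilde P\in\mathcal P_{1/K}$. In particular, if $\tilde P=P$ is convex, they are real analytic in $\lambda$ on all of $(0,\infty)$.
\end{theorem}

The last theorem concerns the rate $m$ at the two ends of the coupling axis. Part (a) belongs to the known regime. We include it to show that the decay rate of \cite{Z19} is retained there.

\begin{theorem}\label{T3}
Let $C$ be given by \eqref{cov}.

\emph{(a)} For any prescribed $m>0$, the conclusions of Theorem \ref{T1} hold for all sufficiently small $\lambda>0$, with $K$ independent of $\lambda$.

\emph{(b)} Let $\tilde P(x)=P(x)=x^2/2$. If $\sup_xe^{m'|x|}|S^c_{2;0,x}|<\infty$, then $m'\le(\pi+o(1))(2\ln\lambda)^{-1/2}$ as $\lambda\to\infty$.
\end{theorem}

Thus the order of $m$ in \eqref{Km} cannot be improved for the class of convex polynomials. We do not claim a matching upper bound for $P(x)=x^4$ itself.

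\section{Estimation}

We write $\|\phi\|_A=\sup_{x\in A}|\phi_x|$. The first lemma collects the properties of the modified potential.

\begin{lemma}\label{L1}
Let $z=x+iy$ with $|y|\le1$, and let $\tilde P\in\mathcal P_\epsilon$ with $\epsilon\le\rho$. Then
\begin{gather}
\lambda\sigma P_M''(x)\ge-(1-\beta),\qquad \lambda|P_M'(z)|+\lambda|P_M''(z)|\le M^q,\label{P1}\\
|P_M'(z)|\le c(1+|x|)^{q-1},\label{P2}\\
|(\tilde P-P_M)(z)|\le e^{-M}+c\epsilon M^q\quad\text{if }|x|\le M+1,\label{P3}\\
\lambda\re(\tilde P-P_M)(z)\ge-1\quad\text{if }|y|\le\rho.\label{P4}
\end{gather}
\end{lemma}

\begin{proof}
We have $0<\theta(x)<1$ and $|\theta(z)|\le e\,\theta(x)\le e^{1-(|x|-2M)_+^2}$. This gives the first part of \eqref{P1}. After integration it also gives \eqref{P2} and $|P_M'(z)|+|P_M''(z)|\le cM^{q-1}$. The second part of \eqref{P1} follows because $\lambda\le M^{1/2}$.

Let $R=P-P_M$, so that $R''=(1-\theta)P''$ and $R(0)=R'(0)=0$. For $|x|\le M+1$ we have $|1-\theta(z)|\le e(1-\theta(x))\le e^{1-(M-1)^2}$. Hence $|R(z)|,|R'(z)|\le e^{-M}$ there, which proves \eqref{P3}.

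For $|x|\ge M$ we have $P''(x)\ge c^{-1}|x|^{q-2}$, and for $|x|\ge2M$ we have $\theta(x)\le\frac12$. Integrating twice from $\pm M$ gives, for all real $x$,
\begin{align}
R(x)\ge c^{-1}(|x|-2M)_+^q-e^{-M}(1+|x|).
\end{align}
Together with \eqref{P2}, this yields for $|y|\le\rho$
\begin{align}
\re(\tilde P-P_M)(z)\ge c^{-1}(|x|-2M)_+^q-c\rho(1+|x|)^q.
\end{align}
The right side is nonnegative for $|x|\ge4M$ and is at least $-c\rho M^q$ otherwise. This proves \eqref{P4}.
\end{proof}

We call a continuous map $t\mapsto U_t\in L^\infty(\R^d)$ \emph{admissible} if $-(1-\beta)/\sigma\le U_t\le M^q$. For such a map, $G(t,t')$ denotes the propagator in $L^2$, from time $t'$ to time $t\ge t'$, of
\begin{align}\label{lin}
\dot v=-Qv-\Gamma U_tv.
\end{align}
Let $H$ be the operator with symbol $e^{-p^2/(2c_0L)}$, and let $\gamma=\beta/(4\sigma)$. The next estimate is the central one. Although $U$ may be as large as $M^q$, only $\ln M$ enters the bound.

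\begin{lemma}\label{L2}
There is $c_1\ge1$ such that, with $\kappa=(c_1\sqrt L)^{-1}$, for every admissible $U$ and for $\Theta\in\{\Gamma,H\}$,
\begin{align}\label{kernel}
\big|\big(G(t,t')\Theta\delta_y\big)(x)\big|\le cL^{d/2}e^{-\gamma(t-t')-\kappa|x-y|}.
\end{align}
Moreover, $\hat\Gamma^{1/2}\le c\hat H$.
\end{lemma}

\begin{proof}
Since $\min\{1,s\}\le s^{1/L}$ and $\rho^{-1/L}=e^{2q+2}$, we have
\begin{align}\label{Gamma}
\hat\Gamma(p)\le\min\big\{1,\,c_0\rho^{-1}e^{-p^2/c_0}\big\}\le c\,e^{-p^2/(c_0L)}.
\end{align}
This proves the last assertion. Let a subscript $a$ denote the shift $p\to p+ia$ of a symbol. By \eqref{hyp} and \eqref{Gamma},
\begin{align}
|\hat C_a-\hat C|\,\hat Q\le c_0|a|(1+|p|)\hat\Gamma\le c|a|\sqrt L.
\end{align}
Choose $c_1$ so that $2\kappa<a_0$ and the right side is at most $\beta/8$ for $|a|\le2\kappa$. For these $a$, the symbol $\hat C_a+\rho$ has no zero, and
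\begin{align}\label{shift}
|\hat Q_a-\hat Q|\le\tfrac\beta4\hat Q,\qquad |\hat\Gamma_a|\le c(1+\kappa|p|)\hat\Gamma.
\end{align}
By a shift of contour, the kernel of $\Gamma$ and its derivatives are $O(e^{-2\kappa|x|})$. Thus $\Gamma$ and $Q=\rho^{-1}(1-\Gamma)$ are bounded for the norm $\|e^{\kappa|x|}v\|_2$, and \eqref{lin} preserves the finiteness of this norm.

We may assume $y=0$ and $t'=0$. For $|a|\le\kappa$, the real function $u_t=e^{a\cdot x}G(t,0)\Theta\delta_0$ belongs to $L^2$ and solves
\begin{align}\label{conj}
\dot u=-Q_au-\Gamma_aUu=-Q_au-Uu+\rho\,Q_aUu,\qquad \hat u_0=\hat\Theta_a.
\end{align}
For both choices of $\Theta$ we have $\|u_0\|_2\le cL^{d/4}$ and $\|\hat u_0\|_1\le cL^{d/2}$.

Put $\mathcal E=(u,Qu)$, so that $\|u\|_2^2\le(\sigma+\rho)\mathcal E\le2\sigma\mathcal E$. From \eqref{shift} and $\hat Q\le\rho^{-1}$ we get $\|Q_a^*u\|_2^2\le4\mathcal E/\rho$. Therefore
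\begin{align}
\rho\,|(u,Q_aUu)|\le2\rho^{1/2}M^q\,\mathcal E^{1/2}\|u\|_2\le cM^{-1}\mathcal E.
\end{align}
Using \eqref{shift} again and the lower bound on $U$, we find
\begin{align}
\tfrac12\tfrac{d}{dt}\|u\|_2^2
\le\Big(-1+\tfrac\beta4+(1-\beta)\big(1+\tfrac\rho\sigma\big)+\tfrac cM\Big)\mathcal E
\le-\tfrac\beta2\mathcal E\le-\gamma\|u\|_2^2.
\end{align}
Hence $\|u_t\|_2\le cL^{d/4}e^{-\gamma t}$.

To obtain a pointwise bound, let $\Omega=\{p:p^2\ge2c_0(3q+2)L\}$. The Cauchy--Schwarz inequality gives $\|\chi_{\Omega^{\mathsf c}}\hat u_t\|_1\le cL^{d/2}e^{-\gamma t}$. On $\Omega$ we have $e^{-p^2/(2c_0)}\le\rho M^{-q}$, so \eqref{Gamma} and \eqref{shift} give $M^q\|\chi_\Omega\hat\Gamma_a\|_2\le c$. Also $\re\hat Q_a\ge3/(8\sigma)\ge3\gamma/2$. Duhamel's formula for the first form of \eqref{conj} now yields
\begin{align}
\|\chi_\Omega\hat u_t\|_1\le e^{-3\gamma t/2}\|\hat u_0\|_1+c\int_0^tds\,e^{-3\gamma(t-s)/2}\|u_s\|_2\le cL^{d/2}e^{-\gamma t}.
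\end{align}
Thus $|u_t(x)|\le cL^{d/2}e^{-\gamma t}$. Choosing $a$ with $a\cdot x=\kappa|x|$ proves \eqref{kernel}.
\end{proof}

We next make \eqref{SDE} precise. Let $\mathcal H$ be the Hilbert space of real functions whose derivatives of order at most $d$ belong to $L^2((1+|x|)^{-2d}dx)$. Its elements are continuous, and $Q$ and $\Gamma$ are bounded on it. The operators $C^{1/2}$ and $\Gamma^{1/2}$ are Hilbert--Schmidt from $L^2$ to $\mathcal H$, since the weight is integrable and their symbols decay rapidly. Thus $\mu(\mathcal H)=1$, and $\Gamma^{1/2}W$ is a Wiener process in $\mathcal H$.

We call $F$ \emph{tame} if, for some compact cube $\Lambda$, it is a smooth real function of $\phi|_\Lambda$ in the supremum norm, with each derivative of positive order bounded. Then $\nabla F(\phi)$ is a finite measure on $\Lambda$, and $\Gamma\nabla F$ is bounded and Lipschitz on $\mathcal H$. Hence \eqref{SDE} has a unique pathwise solution, which depends continuously on the path of $\Gamma^{1/2}W$. By \eqref{P1} and Cauchy's estimate, $V$ is tame. The following argument is standard, see \cite{JM85}. For the It\^o and Girsanov formulas in a Hilbert space we refer to \cite{DZ14}.

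\begin{lemma}\label{L3}
If $F$ is tame, then $\mu_F$ is invariant under \eqref{SDE}.
\end{lemma}

\begin{proof}
For $F=0$ and initial law $\mu$, the solution is the stationary Gaussian process with covariance $e^{-|t-t'|Q}C$. Its law $\mathbb P_0$ on $[0,T]$ is invariant under time reversal. Let $\mathcal L_0$ be its generator and let $h=\Gamma^{1/2}\nabla F$, which is bounded in $L^2$. By Girsanov's theorem, the solution of \eqref{SDE} with initial law $\mu_F$ has a density with respect to $\mathbb P_0$. Up to an additive constant, its logarithm is
\begin{align}
&-F(\Phi(0))-\tfrac1{\sqrt2}\int_0^T(h,dW)-\tfrac14\int_0^Tdt\,\|h\|_2^2\notag\\
&\qquad=-\tfrac12F(\Phi(0))-\tfrac12F(\Phi(T))+\int_0^Tdt\,\big(\tfrac12\mathcal L_0F-\tfrac14\|h\|_2^2\big)(\Phi(t)),
\end{align}
by It\^o's formula. This expression is invariant under time reversal, so $\Phi(T)$ has the law of $\Phi(0)$.
\end{proof}

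From now on, $\Phi$ is the solution of \eqref{SDE} with $F=V$ and $\Phi(0)=0$. For two continuous paths $\phi,\phi'$ in $\mathcal H$ we have
\begin{align}\label{secant}
\nabla V(\phi')-\nabla V(\phi)=U(\phi'-\phi),\qquad U=\lambda g\int_0^1ds\,P_M''\big(\phi+s(\phi'-\phi)\big),
\end{align}
and this $U$ is admissible by \eqref{P1}. Below, $G$ is always the propagator of such a $U$. It is random, but the bound \eqref{kernel} is not. The differences to which we apply Duhamel's formula lie in $L^2$, because they vanish at $t=0$ and solve equations in which $\dot v+Qv$ lies in the unweighted Sobolev space of order $d$.

\begin{lemma}\label{L4}
For every polymer $X$ and all times $t_b\ge0$,
\begin{align}
\E\exp\Big\{2\sum_{b\in X}\|\Phi(t_b)\|_b\Big\}\le e^{M|X|/2}.
\end{align}
\end{lemma}

\begin{proof}
Let $\mathcal N=\sum_{b\in X}\|\Phi(t_b)\|_b$. We first bound its mean. Let $\Xi$ solve \eqref{SDE} with $F=0$ and $\Xi(0)=0$. The field $\Xi(t)$ is Gaussian and translation invariant, with spectral density at most $\hat C$. By the Sobolev inequality and \eqref{P2}, we have $\E\|\Xi(t)\|_b\le c$ and $\E|P_M'(\Xi(t)_y)|\le c$. By \eqref{secant},
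\begin{align}
\Phi(t)-\Xi(t)=-\lambda\int_0^tdt'\,G(t,t')\Gamma\big[gP_M'(\Xi(t'))\big].
\end{align}
Since $\kappa^{-d}=cL^{d/2}$, Lemma \ref{L2} gives $\E\mathcal N\le c(1+\lambda)L^d|X|$.

Now replace $dW$ by $dW+h\,dt$, with $h\in L^2(\R_+\times\R^d)$. By \eqref{secant}, the solution changes by
\begin{align}
v(t)=\sqrt2\int_0^tdt'\,G(t,t')Hk(t'),\qquad k=H^{-1}\Gamma^{1/2}h,
\end{align}
where $\|k\|_2\le c\|h\|_2$. Lemma \ref{L2} and the Cauchy--Schwarz inequality give
\begin{align}
\sum_b\sup_t\|v(t)\|_b^2\le cL^d\kappa^{-d}\sum_b\int dt'\,dy\,e^{-\kappa|b-y|}|k(t',y)|^2\le cL^{2d}\|h\|_2^2.
\end{align}
So $\mathcal N$ is Lipschitz along the Cameron--Martin space, with constant $A=cL^d|X|^{1/2}$. For such a functional, the Gaussian concentration inequality \cite{B98,Le01} states that $\E e^{2\mathcal N}\le e^{2\E\mathcal N+2A^2}$. The lemma follows, since $c(1+\lambda)L^{2d}\le cM^{1/2}L^{2d}\le M/2$.
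\end{proof}

We can now bound the activities. The next lemma applies to any family $(f_b)$ with the stated properties.

\begin{lemma}\label{L5}
For each cube $b$, let $f_b$ be holomorphic on the set of complex continuous functions on $\bar b$ whose imaginary part has supremum norm less than $\rho$. Suppose that, for some $\eta\ge0$,
\begin{align}\label{reg}
|f_b(\phi+\psi)|\le\omega_b(\phi):=\eta+e^{2\|\phi\|_b-M}
\end{align}
for all real $\phi$ and all complex $\psi$ with $\|\psi\|_b<\rho$. Then, for every cube $b_0$ and every $n\ge1$,
\begin{align}\label{act}
\sum_{X\ni b_0,\,|X|=n}|\zeta(X)|\,e^{\kappa\ell_X/2}\le(M^{c_2}\bar\eta)^n,\qquad\bar\eta=\eta+e^{-M/2}.
\end{align}
\end{lemma}

\begin{proof}
Fix $X\ni b_0$ with $|X|=n$. We consider rooted trees, up to isomorphism, in which each vertex $v$ carries a cube $b_v$ and is either marked or unmarked. Let $k_v$ be the number of children of $v$. Let $\mathcal T_X$ be the set of such trees in which
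\begin{itemize}
\item the marked vertices carry the cubes of $X$, each exactly once;
\item the root is marked and carries $b_0$;
\item $k_v\ge2$ for every unmarked vertex $v$.
\end{itemize}
All leaves are marked, so these trees have fewer than $2n$ vertices. We claim that
\begin{align}\label{tree}
|\zeta(X)|\le(M^c\bar\eta)^n\sum_{\tau\in\mathcal T_X}\ \prod_{v\in\tau}k_v!\prod_{\text{edges }vv'}e^{-\kappa|b_v-b_{v'}|}.
\end{align}
Steps 1--3 prove the claim, and Step 4 deduces the lemma.

\emph{Step 1: reduction.} Each $f_b$ equals $f_{b,1}+if_{b,2}$, where $f_{b,1}(\phi)=\frac12\big(f_b(\phi)+\overline{f_b(\bar\phi)}\big)$. Both parts are holomorphic, are real on real fields, and satisfy \eqref{reg}. By multilinearity, at the cost of a factor $2^n$, we may assume that $f_b$ is real on real fields.

Next, for $j\ge1$, the function $f_b(j\sin(\phi/j))$ satisfies \eqref{reg} for $\|\psi\|_b<\rho/2$ and is bounded on the corresponding tube. As $j\to\infty$, the cumulants of these functions converge to $\zeta(X)$ by dominated convergence. Indeed, $V$ grows at most linearly, so $\|\phi\|_b$ has all exponential moments under $\mu_V$.

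It therefore suffices to prove \eqref{tree} for real bounded $f_b$ satisfying \eqref{reg} with radius $\rho/2$. Such $f_b$ are tame. Write $V=\sum_bV_b$, where $V_b$ is the integral over $b$. Cauchy's estimate gives, for real $\phi$,
\begin{align}\label{vertex}
\|D^kf_b(\phi)\|\le k!\,(6/\rho)^k\omega_b(\phi)\quad(k\ge0),\qquad
\|D^kV_b(\phi)\|\le k!\,M^q\quad(k\ge1).
\end{align}
These are norms of multilinear forms with respect to $\|\cdot\|_b$, and we have used $(2k)^k\le6^kk!$.

\emph{Step 2: the cumulant as a response.} Let $X'=X\setminus\{b_0\}$, $F^s=V-\sum_{b\in X'}s_bf_b$ and $\partial_I=\prod_{b\in I}\partial_{s_b}$. By the definition of cumulants, $\zeta(X)=\partial_{X'}\int d\mu_{F^s}f_{b_0}|_{s=0}$. Let $\Phi^s$ solve \eqref{SDE} with $F=F^s$ and $\Phi^s(0)=0$. We show that
\begin{align}\label{response}
\zeta(X)=\lim_{T\to\infty}\E\,\partial_{X'}f_{b_0}(\Phi^s(T))\big|_{s=0}.
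\end{align}
In this step only, constants $c'$ and smallness conditions may depend on $X$, $g$, $M$ and the $f_b$. They do not depend on time or on the noise. Let $\Lambda$ be a compact cube containing $X$ and the support of $g$.

Let $U_t=\lambda gP_M''(\Phi(t))$. The difference $\psi=\Phi^s-\Phi$ solves
\begin{align}\label{fix}
\psi(t)=\int_0^tdt'\,G(t,t')\Gamma\Big[\sum_{b\in X'}s_b\nabla f_b(\Phi+\psi)-\mathcal R(\psi)\Big](t'),
\end{align}
where $\mathcal R(\psi)=\nabla V(\Phi+\psi)-\nabla V(\Phi)-U\psi$. Consider \eqref{fix} for complex $s$, on the ball of radius $\rho'<\rho/4$ in the space of bounded continuous complex functions on $[0,\infty)\times\R^d$. By Lemma \ref{L2}, its right side is bounded by $c'(|s|+\rho'^2)$ and has Lipschitz constant at most $c'(|s|+\rho')$. It is thus a contraction of the ball if first $\rho'$ and then $|s|$ are small. The fixed point is holomorphic in $s$, and for real $s$ it equals $\Phi^s-\Phi$ by uniqueness for \eqref{SDE}. Hence $f_{b_0}(\Phi^s(T))$ extends holomorphically to a fixed polydisc, with a bound independent of $T$ and of the noise. By Vitali's theorem, \eqref{response} follows once we know that $\E f_{b_0}(\Phi^s(T))\to\int d\mu_{F^s}f_{b_0}$ for small real $s$.

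To see this, let $\tilde\Phi$ solve the same equation as $\Phi^s$, with the same noise and an independent initial value $\xi$ of law $\mu_{F^s}$. It is stationary by Lemma \ref{L3}. Put $\Delta=\tilde\Phi-\Phi^s$ and $\xi_t=e^{-tQ}\xi$. Let $\tilde U$ be given by \eqref{secant} for this pair of paths, with propagator $\tilde G$. Then
\begin{align}
\Delta(t)=\xi_t+\int_0^tdt'\,\tilde G(t,t')\Gamma\Big[-\tilde U_{t'}\xi_{t'}+\sum_{b\in X'}s_b\big(\nabla f_b(\tilde\Phi)-\nabla f_b(\Phi^s)\big)(t')\Big],
\end{align}
and Lemma \ref{L2} gives
\begin{align}
\|\Delta(t)\|_\Lambda\le\|\xi_t\|_\Lambda+c'\int_0^tdt'\,e^{-\gamma(t-t')}\big(\|\xi_{t'}\|_\Lambda+|s|\,\|\Delta(t')\|_\Lambda\big).
\end{align}
Under $\mu$, the field $e^{-tQ}\phi$ has spectral density at most $e^{-2\gamma t}\hat C$. Since $d\mu_{F^s}/d\mu\in L^2(\mu)$, the Sobolev and Cauchy--Schwarz inequalities give $\E\|\xi_t\|_\Lambda\le c'e^{-\gamma t}$. For $c'|s|<\gamma/2$, Gronwall's inequality yields $\E\|\Delta(t)\|_\Lambda\to0$. As $f_{b_0}$ is Lipschitz, \eqref{response} is proved.

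\emph{Step 3: trees.} For $\varnothing\ne I\subset X'$ let $\psi^I=\partial_I\psi|_{s=0}$. Let $\Pi(I)$ be the set of partitions of $I$, with $\Pi(\varnothing)$ consisting of the empty partition. For a partition $\pi$, write $\psi^\pi=(\psi^{I'})_{I'\in\pi}$. Since $\psi=0$ at $s=0$, the chain rule and \eqref{fix} give
\begin{align}
\partial_{X'}f_{b_0}(\Phi^s(T))\big|_{s=0}=\sum_{\pi\in\Pi(X')}D^{|\pi|}f_{b_0}(\Phi(T))[\psi^\pi(T)]
\end{align}
and
\begin{align}
\psi^I(t)=\int_0^tdt'\,G(t,t')\Gamma\Big[&\sum_{b\in I}\ \sum_{\pi\in\Pi(I\setminus\{b\})}D^{|\pi|}\nabla f_b(\Phi)[\psi^\pi]\notag\\
&-\sum_b\ \sum_{\pi\in\Pi(I),\,|\pi|\ge2}D^{|\pi|}\nabla V_b(\Phi)[\psi^\pi]\Big](t').
\end{align}
Only proper subsets of $I$ occur on the right, so the iteration terminates. It produces one term for each $\tau\in\mathcal T_X$. Marked vertices stand for derivatives of the $f_b$, and unmarked ones for derivatives of the $V_b$. The root has time $T$, and the time $t_v$ of any other vertex is integrated from $0$ to the time of its parent.

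By \eqref{vertex}, a vertex $v$ contributes at most $(k_v+1)!\,(6/\rho)^{k_v+1}$, multiplied by $\omega_{b_v}(\Phi(t_v))$ if it is marked and by $M^q$ otherwise. By \eqref{kernel}, an edge $vv'$ contributes at most $cL^{d/2}e^{-\gamma|t_v-t_{v'}|-\kappa|b_v-b_{v'}|}$. The only random factors in these bounds are the $\omega_b$, and they belong to distinct cubes. Expanding their product and using Lemma \ref{L4}, we find for any fixed times
\begin{align}
\E\prod_{b\in X}\omega_b(\Phi(t_b))\le\bar\eta^{\,n}.
\end{align}
The time integrals then give at most $\gamma^{-1}$ for each edge. Since $\sum_vk_v<2n$ and $(k+1)!\le2^kk!$, we obtain \eqref{tree} from \eqref{response}.

\emph{Step 4: summation.} The edges of any $\tau\in\mathcal T_X$ have total length at least $\ell_X$. So half of the decay in \eqref{tree} absorbs $e^{\kappa\ell_X/2}$. The branches above a vertex carry disjoint nonempty sets of marked cubes, so $\prod_vk_v!$ is exactly the number of plane trees obtained from $\tau$ by ordering the children of each vertex.

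The sum over $X$ and $\tau$ is therefore bounded by a sum over rooted plane trees with $N<2n$ vertices, over their markings, and over the cubes of their non-root vertices. There are at most $4^N$ such trees and $2^N$ markings. Summing over the cubes from the leaves to the root gives at most $(c\kappa^{-d})^{N-1}$. All these factors together are at most $M^{cn}$, which proves \eqref{act}.
\end{proof}

We use the theorem of Koteck\'y and Preiss \cite{KP86} in the following form. Suppose that finitely many activities are nonzero and that
\begin{align}\label{KP}
\sup_b\sum_{X\ni b}|\zeta(X)|\,e^{|X|+m\ell_X}\le1.
\end{align}
Then the right side of \eqref{polymer} equals $\exp\sum_{\mathcal C}\Psi(\mathcal C)$. The sum runs over the sets $\mathcal C$ of polymers whose intersection graph is connected. The term $\Psi(\mathcal C)$ depends only on the activities of the members of $\mathcal C$, and it does so holomorphically. For every cube $b$,
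\begin{align}\label{KP2}
\sum_{\mathcal C:\ b\in\bigcup\mathcal C}|\Psi(\mathcal C)|\,e^{m\sum_{X\in\mathcal C}\ell_X}\le1.
\end{align}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\epsilon=\rho M^{-c_2}$, $\tilde P\in\mathcal P_\epsilon$ and $\sup_b|J|(b)\le\epsilon$. We check \eqref{reg} for the functions \eqref{fb}, with $\eta=2\epsilon M^{q+1}$. Let $\phi$ be real and $\|\psi\|_b<\rho$. If $\|\phi\|_b\le M$, then by \eqref{P3} the exponent in $f_b(\phi+\psi)$ has modulus at most
\begin{align}
\lambda(e^{-M}+c\epsilon M^q)+\epsilon(M+1)\le\epsilon M^{q+1}\le1,
\end{align}
so $|f_b(\phi+\psi)|\le\eta$. If $\|\phi\|_b>M$, then \eqref{P4} gives
\begin{align}\label{large}
|f_b(\phi+\psi)|\le1+e^{1+\epsilon(\|\phi\|_b+1)}\le e^{\|\phi\|_b}\le e^{2\|\phi\|_b-M}.
\end{align}
Thus Lemma \ref{L5} applies. We now fix $M_0$ so large that, in addition to the earlier requirements,
\begin{align}
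M^{c_2}\bar\eta=2M^{-q-1}+M^{c_2}e^{-M/2}\le(2e)^{-1}\qquad\text{for all }M\ge M_0.
\end{align}
Summing \eqref{act} over $n$ gives \eqref{KP} with $m=\kappa/2$. In particular $Z_g[J]\ne0$.

Take $J=\sum_iz_i\delta_{w_i}$, with $|z_i|<\epsilon/n_b(w)$ when $w_i\in b$. Let $Y$ be the set of cubes with $n_b(w)>0$. A term $\Psi(\mathcal C)$ contributes to $\partial_{z_1}\cdots\partial_{z_r}\ln Z_g$ only if $Y\subset\bigcup\mathcal C$, and in that case $\sum_{X\in\mathcal C}\ell_X\ge\ell_Y$. By \eqref{KP2}, the sum of these terms is bounded by $e^{-m\ell_Y}$ on the polydisc. Cauchy's estimate gives
\begin{align}
|S^c_{r,g;w}|\le e^{-m\ell_Y}\prod_{b\in Y}\Big(\frac{n_b(w)}{\epsilon}\Big)^{n_b(w)}
\le\Big(\frac e\epsilon\Big)^r\Big(\prod_bn_b(w)!\Big)e^{-m\ell_Y}.
\end{align}
Finally, $\ell_w\le\ell_Y+r\sqrt d/2$ and $M\le(2+\lambda)^c$. The theorem follows, with constants of the form \eqref{Km}.
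\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $g,g'$ be volume cut-offs. Then $g^s=g+s(g'-g)$ is a volume cut-off for $0\le s\le1$. For $J$ as in Theorem \ref{T1},
\begin{align}\label{interp}
\partial_s\ln Z_{g^s}[J]=-\lambda\int dy\,(g'_y-g_y)\,\langle\tilde P(\phi_y)\rangle_{s,J},
\end{align}
where the bracket is the normalized complex expectation defined by $Z_{g^s}[J]$. For $1\le k\le q$,
\begin{align}
\langle\phi_y^k\rangle_{s,J}=\sum_{\pi\in\Pi(\{1,\dots,k\})}\ \prod_{I\in\pi}\partial_z^{|I|}\ln Z_{g^s}[J+z\delta_y]\Big|_{z=0}.
\end{align}
Differentiating this at $J=0$ in the directions $\delta_{w_1},\dots,\delta_{w_r}$ gives at most $q^{q+r}$ products of connected Schwinger functions. In each product the orders add up to $r+k$, every $w_i$ occurs, and every factor has $y$ among its arguments. By \eqref{main} and the subadditivity of $\ell$, each product is bounded by $K^{r+q}(r+q)!\,e^{-m\ell_{w,y}}$. We insert this in \eqref{interp}, integrate over $s$, and use $(r+q)!\le2^{r+q}r!\,q!$. After enlarging $c$ in \eqref{Km}, we obtain
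\begin{align}\label{cauchy}
|S^c_{r,g;w}-S^c_{r,g';w}|\le K^rr!\int dy\,|g_y-g'_y|\,e^{-m\ell_{w,y}}.
\end{align}

Since $\ell_{w,y}\ge|y-w_1|$, the functions $S^c_{r,g';w}$ converge along every sequence of cut-offs with $g'\to1$ pointwise. The convergence is uniform in $\tilde P$, and the limit $S^c_{r;w}$ does not depend on the sequence. Passing to the limit in \eqref{cauchy} and \eqref{main} gives the two stated bounds.

For a Euclidean motion $E$ we have $S^c_{r,g;Ew}=S^c_{r,g\circ E;w}$, and $g\circ E\to1$ when $g\to1$. So the limit is invariant. The finite volume functions are holomorphic on $\mathcal P_{1/K}$, because $Z_g[0]\ne0$ there, and hence so is their uniform limit. Taking $\tilde P=(1+z)P$ with $z$ small gives the analyticity in $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(a) We repeat the argument with the Gaussian reference measure. That is, we replace $P_M$ and $V$ by $0$ and take
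\begin{align}
Q=1,\qquad\Gamma=C,\qquad\hat H=e^{-p^2/4},\qquad\rho=\gamma=1,\qquad\kappa=2m.
\end{align}
The relations $Q^{-1}\Gamma=C$ and $\hat\Gamma^{1/2}\le\hat H$ hold. Only $U=0$ occurs, so $G(t,t')=e^{-(t-t')}$. The kernels of $C$ and $H$ have Gaussian decay, so \eqref{kernel} holds with a prefactor depending only on $d$ and $m$.

The number $M$ now enters only through $\omega_b$. Hence the proofs of Lemmas \ref{L4} and \ref{L5} give the bounds $B^{|X|}$ and $\big(B(\eta+e^{-M})\big)^n$ respectively, with $B=B(d,m)$. Fix $M\ge10$ and $\eta>0$ with $B(\eta+e^{-M})\le(2e)^{-1}$. For small $\epsilon$, the function $\re\tilde P$ is bounded below on $|\im z|\le1$, uniformly in $\tilde P\in\mathcal P_\epsilon$. So, for small $\lambda$ and $\epsilon$, we have $|f_b(\phi+\psi)|\le\eta$ when $\|\phi\|_b\le M$, and \eqref{large} otherwise. Thus \eqref{KP} holds, and the rest of the proof of Theorem \ref{T1} applies.

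(b) Gaussian integration by parts gives $S^c_{2,g}+\lambda CgS^c_{2,g}=C$, as an identity of kernels. Let $S(x)=S^c_{2;0,x}$. By Theorem \ref{T2} and dominated convergence, $(1+\lambda\hat C)\hat S=\hat C$. Under the assumed decay this identity extends to $|\im p|<m'$. Hence $1+\lambda\hat C$ has no zero in that tube, since at a zero we would have both $\hat C=0$ and $\hat C=-1/\lambda$.

For $p=(z,0,\dots,0)$ and $u=1+z^2$ we have $\hat C=(e^{-u/2}-e^{-u})/u$. Define $u_0>0$ by $u_0e^{u_0/2}=\lambda$, so that $u_0\sim2\ln\lambda$ as $\lambda\to\infty$. At $u=u_0+v$, the function $1+\lambda\hat C$ converges to $1+e^{-v/2}$, locally uniformly in $v$. By Hurwitz's theorem it has a zero at $v=2\pi i+o(1)$. The corresponding point $z=(u_0-1+v)^{1/2}$ satisfies $\im z=(\pi+o(1))(2\ln\lambda)^{-1/2}$, and $m'$ cannot exceed this number.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Z19} F.-J. Zhao, Continuous cluster expansion for field theories, arXiv:1903.11924.

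\bibitem{GJ87} J. Glimm and A. Jaffe, \emph{Quantum Physics: A Functional Integral Point of View}, 2nd ed., Springer (1987).

\bibitem{Loh14} M. Lohmann, Single scale cluster expansions with applications to many boson and unbounded spin systems, arXiv:1411.1107.

\bibitem{MR08} J. Magnen and V. Rivasseau, Constructive $\phi^4$ field theory without tears, Ann. Henri Poincar\'e \textbf{9}, 403--424 (2008).

\bibitem{R26a} V. Rivasseau, Multiscale loop vertex expansion for cumulants, the $\phi^4_2$ model, arXiv:2608.27188.

\bibitem{S23} V. Sazonov, Variational loop vertex expansion, arXiv:2312.00712.

\bibitem{R26b} V. Rivasseau, Variational loop vertex expansion for cumulants, arXiv:2606.03856.

\bibitem{HS94} B. Helffer and J. Sj\"ostrand, On the correlation for Kac-like models in the convex case, J. Stat. Phys. \textbf{74}, 349--409 (1994).

\bibitem{Lo07} A. Lo, On the exponential decay of the $n$-point correlation functions and the analyticity of the pressure, arXiv:0704.1332.

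\bibitem{Lo11} A. Lo, A direct method for the analyticity of the pressure for certain classical unbounded models, Adv. Math. Phys. \textbf{2011}, 808276 (2011).

\bibitem{F91} T. Funaki, The reversible measures of multi-dimensional Ginzburg--Landau type continuum model, Osaka J. Math. \textbf{28}, 463--494 (1991).

\bibitem{GHR23} M. Gubinelli, M. Hofmanov\'a and N. Rana, Decay of correlations in stochastic quantization: the exponential Euclidean field in two dimensions, arXiv:2305.12017.

\bibitem{DG26} P. Duch and M. Gubinelli, Mass gap for the fractional $\Phi^4_2$ model, arXiv:2611.17119.

\bibitem{MM91} V. A. Malyshev and R. A. Minlos, \emph{Gibbs Random Fields: Cluster Expansions}, Kluwer (1991).

\bibitem{PW81} G. Parisi and Y.-S. Wu, Perturbation theory without gauge fixing, Sci. Sinica \textbf{24}, 483--496 (1981).

\bibitem{P81} G. Parisi, Correlation functions and computer simulations, Nucl. Phys. B \textbf{180}, 378--384 (1981).

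\bibitem{D90} J. Dimock, A cluster expansion for stochastic lattice fields, J. Stat. Phys. \textbf{58}, 1181--1207 (1990).

\bibitem{O20} S. Ott, Weak mixing and analyticity of the pressure in the Ising model, Commun. Math. Phys. \textbf{377}, 675--696 (2020).

\bibitem{CT73} J. M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, Commun. Math. Phys. \textbf{34}, 251--270 (1973).

\bibitem{DIS73} M. Duneau, D. Iagolnitzer and B. Souillard, Decrease properties of truncated correlation functions and analyticity properties for classical lattices and continuous systems, Commun. Math. Phys. \textbf{31}, 191--208 (1973).

\bibitem{JM85} G. Jona-Lasinio and P. K. Mitter, On the stochastic quantization of field theory, Commun. Math. Phys. \textbf{101}, 409--436 (1985).

\bibitem{DZ14} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge University Press (2014).

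\bibitem{B98} V. I. Bogachev, \emph{Gaussian Measures}, American Mathematical Society (1998).

\bibitem{Le01} M. Ledoux, \emph{The Concentration of Measure Phenomenon}, American Mathematical Society (2001).

\bibitem{KP86} R. Koteck\'y and D. Preiss, Cluster expansion for abstract polymer models, Commun. Math. Phys. \textbf{103}, 491--498 (1986).

\end{thebibliography}

\end{document}
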